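\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Rational Diophantine sextuples with any signs]{An elementary construction of rational Diophantine sextuples with any signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Diophantine sextuples, double equation}
\subjclass[2020]{11D09}

\begin{document}

\begin{abstract}
Six distinct nonzero rationals form a rational Diophantine sextuple if each of their fifteen pairwise products is one less than a square. Dujella, Kazalicki, Miki\'c and Szikszai used elliptic curves to show that there are infinitely many such sextuples, with any prescribed signs. In this paper, we give a short proof of their theorem which can be checked by hand. It consists of a direct proof of an extension criterion of Piezas, and of a single family of quadruples, found by solving a linear equation, which accounts for every combination of signs.
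\end{abstract}

\maketitle

\section{Introduction}

\noindent Distinct nonzero rationals $a_1,\ldots,a_m$ form \emph{a rational Diophantine $m$-tuple} if $a_ia_j+1$ is the square of a rational number whenever $i\ne j$. Rational quadruples go back to Diophantus, the integer quadruple $\{1,3,8,120\}$ to Fermat, and infinite families of rational quintuples to Euler (see \cite{Hea}). In positive integers there are no quintuples, by a theorem of He, Togb\'e and Ziegler \cite{HTZ}. Over the rationals, Gibbs \cite{Gibbs} discovered the sextuple
$$
\left\{ \frac{11}{192}, \frac{35}{192}, \frac{155}{27}, \frac{512}{27}, \frac{1235}{48}, \frac{180873}{16} \right\},
$$
and Dujella \cite{D-signs} gave examples with mixed signs.

The first infinite families of sextuples are due to Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS}. They start from triples whose induced elliptic curve has a prescribed point of order $3$, and they find such triples on a second elliptic curve. The signs are then read off from explicit rational functions, with numerators of degree up to $33$. Piezas \cite{P} obtained simpler families from a criterion for extending a quadruple by two elements at once. Dujella and Kazalicki \cite{DK}, on whose account of \cite{P} we rely, interpreted his work in terms of Edwards curves. Further families were found by Dujella, Kazalicki and Petri\v{c}evi\'c \cite{DKP1,DKP2,DKP3}. The shortest formulas in these papers are those of Piezas, but they never give two or three negative elements (see Remark \ref{rem:short}).

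The purpose of this paper is to prove the main theorem of \cite{DKMS}, including the statement about signs, by elementary algebra.

\begin{theorem}\label{tm1}
For each $j\in\{0,1,\ldots,6\}$, infinitely many rational Diophantine sextuples have exactly $j$ negative elements. In particular, infinitely many consist of positive numbers.
\end{theorem}

Here is the construction. For a rational parameter $t$, put
\begin{equation}\label{eq:par}
h=\frac{t^2-1}{2},\qquad k=\frac{h^2-t^2}{t^2+1},\qquad r=1+k,\qquad s=1+\frac1k,\qquad z=\frac{r-s}{2},
\end{equation}
and
\begin{equation}\label{eq:abcd}
a=\frac{r^2-1}{tz},\qquad b=tz,\qquad c=\frac{z}{t},\qquad d=\frac{t(s^2-1)}{z}.
\end{equation}
Then $ab+1=r^2$, $cd+1=s^2$ and $r+s=rs$. In Section \ref{sec2} we show how to adjoin two elements to any Diophantine quadruple with these three properties. In Section \ref{sec3} we check that \eqref{eq:abcd} is a Diophantine quadruple, and we find the required signs near $t=-3$, $t=4$ and $t=\sqrt3$.

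The statement proved in Section \ref{sec2} is the criterion of Piezas. Our contribution is its short proof, together with the family \eqref{eq:abcd}, which we have not seen elsewhere. The argument uses no elliptic curves, no computer algebra and no result from the literature, and the elements of the sextuple never have to be expanded in $t$.

\section{Extension of quadruples}\label{sec2}

\noindent The following criterion is due to Piezas \cite{P}. It is stated in \cite[Proposition 1]{DK} under the hypothesis $(abcd-3)^2=4(ab+cd+3)$, which, as observed there, amounts to $r+s=rs$ for suitable signs of $r$ and $s$. The numbers $e$ and $f$ are the two fifth elements introduced by Dujella in \cite{D-quint}.

\begin{proposition}\label{prop}
Let $a,b,c,d,r,s$ be nonzero rationals with
$$
ab+1=r^2,\qquad cd+1=s^2,\qquad r+s=rs.
$$
Suppose that $ac+1$, $ad+1$, $bc+1$, $bd+1$ are squares, and let $\rho$ be a square root of their product. Put
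\begin{equation}\label{eq:ef}
e=\frac{s(a+b)+r(c+d)+\rho}{2rs},\qquad f=\frac{s(a+b)+r(c+d)-\rho}{2rs},\qquad w=\frac{a+b-c-d}{2rs}.
\end{equation}
Then $xe+1$ and $xf+1$ are squares for every $x\in\{a,b,c,d\}$, and $ef+1=w^2$.
\end{proposition}

\begin{proof}
The hypotheses and the numbers $e,f$ are unchanged if we exchange $a$ with $b$, or $(a,b,r)$ with $(c,d,s)$. Hence it is enough to treat $x=a$.

From $c+d=a+b-2rsw$ and $r+s=rs$ we get $e+f=a+b-2rw$. Therefore
\begin{equation}\label{eq:sum}
a(e+f)+1=a^2-2raw+r^2.
\end{equation}
We also have
$$
(ac+1)(ad+1)=a^2(s^2-1)+a(a+b-2rsw)+1=s^2a^2-2rsaw+r^2,
$$
and likewise with $a$ and $b$ exchanged. Divide these two identities by $s^2$, and note that $r/s=r-1$. Their left-hand sides are squares with product $\rho^2$, so there are rationals $p,p'$ with $s^2pp'=\rho$ and
$$
p^2=a^2-2(r-1)aw+(r-1)^2,\qquad p'^2=b^2-2(r-1)bw+(r-1)^2.
$$
Let $q=ap'/(r-1)$. Since $ab=(r-1)(r+1)$, the second equation becomes
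$$
q^2=a^2-2(r+1)aw+(r+1)^2.
$$
Now $p^2+q^2=2a(e+f)+4$ by \eqref{eq:sum}, while $pq=a\rho/(rs)=a(e-f)$. Thus
$$
ae+1=\left(\frac{p+q}{2}\right)^2,\qquad af+1=\left(\frac{p-q}{2}\right)^2.
$$
Finally, $p^2-q^2=4(aw-r)$, so $(ae+1)(af+1)=(aw-r)^2$. Subtracting \eqref{eq:sum} leaves $a^2ef=a^2(w^2-1)$, that is, $ef+1=w^2$.
\end{proof}

\section{A family of sextuples and proof of Theorem \ref{tm1}}\label{sec3}

\noindent We regard the quantities in \eqref{eq:par} and \eqref{eq:abcd} as rational functions of $t$. The relations $ab+1=r^2$, $cd+1=s^2$ and $r+s=rs=2+k+1/k$ are immediate. The next lemma supplies the other four squares.

\begin{lemma}\label{lem}
We have
$$
bc+1=\left(\frac{rs-2}{2}\right)^2,\quad ad+1=\left(\frac{rs+2}{2z}\right)^2,\quad
ac+1=\left(\frac{k-h}{t}\right)^2,\quad bd+1=\left(\frac{k+h}{k}\right)^2.
$$
\end{lemma}

\begin{proof}
The relation $r+s=rs$ gives
$$
4bc=4z^2=(rs)^2-4rs,\qquad abcd=(rs+1)^2-(r+s)^2=2rs+1.
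$$
Hence $4(bc+1)=(rs-2)^2$ and $4z^2(ad+1)=4abcd+4z^2=(rs+2)^2$.

Next, $ac=(k^2+2k)/t^2$ and $bd=t^2(2k+1)/k^2$. The definition of $k$ says that $t^2=h^2-(t^2+1)k$, so
\begin{equation}\label{eq:double}
\begin{aligned}
t^2(ac+1)&=k^2+2k+t^2=k^2-(t^2-1)k+h^2=(k-h)^2,\\
k^2(bd+1)&=k^2+2t^2k+t^2=k^2+(t^2-1)k+h^2=(k+h)^2.
\end{aligned}
\end{equation}
These are the two remaining identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm1}]
Define $e,f,w\in\mathbb{Q}(t)$ by \eqref{eq:ef}, with
$$
\rho=\frac{rs-2}{2}\cdot\frac{rs+2}{2z}\cdot\frac{k-h}{t}\cdot\frac{k+h}{k}.
$$
At $t=-3$ we have
$$
h=4,\quad k=\frac{7}{10},\quad r=\frac{17}{10},\quad s=\frac{17}{7},\quad z=-\frac{51}{140},\quad
\rho=-\frac{149}{140}\cdot\frac{143}{17}\cdot\frac{11}{10}\cdot\frac{47}{7},
$$
and so
\begin{equation}\label{eq:example}
(a,b,c,d,e,f)=\left(\frac{147}{85},\ \frac{153}{140},\ \frac{17}{140},\ \frac{4800}{119},\ \frac{113183}{98260},\ \frac{590400}{34391}\right).
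\end{equation}
In particular, the six rational functions $a,\ldots,f$ are nonzero and pairwise distinct. We discard the finitely many $t$ at which a denominator in our formulas vanishes, or one of the six values is zero, or two of them agree. By Lemma \ref{lem} and Proposition \ref{prop}, every remaining $t\in\mathbb{Q}$ gives a rational Diophantine sextuple $\{a,b,c,d,e,f\}$. As $b/c=t^2$, a given sextuple arises from only finitely many $t$. Thus every nonempty open interval of parameters yields infinitely many sextuples.

We now determine the signs on four intervals by continuity. Since $ef=w^2-1$, exactly one of $e,f$ is negative whenever $|w|<1$.

\smallskip
\noindent\textbf{Case 1.} $t$ is close to $-3$.\\
By \eqref{eq:example}, no element is negative.

\smallskip
\noindent\textbf{Case 2.} $t$ is close to $4$.\\
At $t=4$ we have $k=161/68$ and, to one decimal place, $(a,b,c,d)\approx(2.7,\,3.9,\,0.2,\,4.2)$. Hence $|a+b-c-d|<3$, while $rs=2+k+1/k>4$. So $|w|<1$, and exactly one element is negative.

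\smallskip
\noindent\textbf{Case 3.} $t$ is close to $\sqrt3$.\\
At $t=\sqrt3$ we have $k=-1/2$, $r=1/2$, $s=-1$ and $z=3/4$, so that
$$
(a,b,c,d)=\left(-\frac{\sqrt3}{3},\ \frac{3\sqrt3}{4},\ \frac{\sqrt3}{4},\ 0\right),\qquad w=-\frac{\sqrt3}{6}.
$$
For nearby $t$, therefore, exactly two of $a,b,c,e,f$ are negative. The element $d=t(2k+1)/(k^2z)$ has the sign of
$$
2k+1=\frac{(t^2-1)(t^2-3)}{2(t^2+1)}.
$$
So the sextuple has exactly two negative elements just to the right of $\sqrt3$, and exactly three just to the left.

\smallskip
This proves the theorem for $j\le3$. Negating all six elements preserves their pairwise products and replaces $j$ by $6-j$, which gives the other values of $j$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The family \eqref{eq:abcd} arises as follows. Leave $k$ and $t$ independent at first. The choice $z=(r-s)/2$ makes $bc+1$ and $ad+1$ squares for all $k$ and $t$. In the language of \cite{DK}, it corresponds to doubling the point $(r,s)$ on the curve $(x^2-1)(y^2-1)=abcd$, a step which is also used in \cite[Section 3.1]{DK}. What remains is the double equation
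$$
k^2+2k+t^2=X^2,\qquad k^2+2t^2k+t^2=Y^2.
$$
We take $k$ as the unknown and apply the method of Diophantus (see \cite{Hea}). The difference $Y^2-X^2$ factors as $2k(t^2-1)$, so we set $Y+X=2k$ and $Y-X=t^2-1$. The terms $k^2$ then cancel, and the resulting linear equation gives the value of $k$ in \eqref{eq:par} and the identities \eqref{eq:double}.
\end{remark}

\begin{remark}\label{rem:short}
The family of Piezas displayed at the end of \cite{DK} has smaller degree in its parameter than ours, but it does not prove Theorem \ref{tm1}. Call its parameter $u$. Its first four elements all have the sign of $u(u^2-1)(u^4-6u^2+1)$. The fifth has the opposite sign only if $u^2+u^{-2}>14$, and the sixth only if $u^2+u^{-2}<10/3$. Hence at least five elements always share a sign. The family in \cite{DKP1}, on the other hand, always has mixed signs, as its authors point out.
\end{remark}

\end{document}
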